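\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dimh}{\dim_{\mathrm{H}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Transversal Projections with Empty Interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peres and Schlag proved that a compact set of dimension $s>2m$ has non-empty interior under almost every map from a transversal $p$-parameter family of maps to $\R^m$, and that the exceptional parameters have dimension at most $p+2m-s$. We show that both bounds are sharp for every $m$.

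They are attained by an arbitrarily small quadratic perturbation of the family of all projections from $\R^n$ to $\R^m$, for every $n\ge 2m$ and every $s\in[2m,n]$. They are also attained by suitable families of linear maps. Along the way, we find that a transversal family of $d$-planes in $\R^n$ can have a Besicovitch set of measure zero if and only if $d\le n/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Peres--Schlag theorem}
Let $\Omega\subset\R^n$ be compact, and let $\Pi_\lambda:\Omega\to\R^m$, $\lambda\in\R^p$, be a family of maps. We always assume that $\Pi_\lambda(X)$ is smooth in $\lambda$, and that it is continuous on $\R^p\times\Omega$ together with all its $\lambda$-derivatives. For distinct $X,\tilde X\in\Omega$ set
\begin{equation*}
\Phi_\lambda(X,\tilde X)=\frac{\Pi_\lambda(X)-\Pi_\lambda(\tilde X)}{|X-\tilde X|}.
\end{equation*}
The family is \emph{transversal} on $\Omega$ if for each compact $K\subset\R^p$ there are constants $C_\eta,c>0$ such that for all $\lambda\in K$ and all $X\ne\tilde X$
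\begin{gather}
|\partial_\lambda^\eta\Phi_\lambda|\le C_\eta\quad\text{for every multi-index $\eta$},\label{eq:T1}\\
|\Phi_\lambda|\le c\quad\Longrightarrow\quad\det\big(D_\lambda\Phi_\lambda\,(D_\lambda\Phi_\lambda)^{T}\big)\ge c.\label{eq:T2}
\end{gather}
A family defined on $\R^n$ is called transversal if it is transversal on every compact set. The model case consists of the orthogonal projections to $m$-planes. In a chart of the Grassmannian, and up to an invertible linear map of the target, these are
\begin{equation}\label{eq:model}
(x,y)\mapsto x-Ly,\qquad (x,y)\in\R^m\times\R^{n-m},\quad L\in\R^{m\times(n-m)}.
\end{equation}

Peres and Schlag \cite{PS} showed that under any transversal family the typical image of a Frostman measure has Sobolev regularity, see Theorem \ref{thm:PS}. By the Sobolev embedding, it follows that a compact set $E\subset\Omega$ with $\dimh(E)>2m$ satisfies
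\begin{equation}\label{eq:PS}
\dimh(\{\lambda\in\R^p\ :\ \Int\Pi_\lambda(E)=\varnothing\})\le\max\{0,\ p+2m-\dimh(E)\}.
\end{equation}
In particular, $\Pi_\lambda(E)$ has interior points for a.e. $\lambda$. The threshold $2m$ is twice the one needed for positive measure, and the problem is whether this loss is real.

For $m=1$ it is. An example of Mattila \cite[Example 11.5]{Ma15}, see also \cite[Section 6]{PS}, gives a planar set of full measure whose projections all have empty interior. Recently it was shown in \cite{Kak26} that \eqref{eq:PS} is also sharp for projections from $\R^3$ to lines. For $m\ge2$, the question for orthogonal projections is known as the Peres--Schlag projection problem. Hong, Liang and Shen \cite{HLS} and the paper \cite{Kak26} connect it with Kakeya-type estimates. The extension of Mattila's example in \cite[Proposition 1.9]{HLS} has dimension $m+1$, which leaves a gap of size $m-1$.

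In this article we answer the question in the generality in which \eqref{eq:PS} was proved. Let $n\ge 2m$. We write $y'\in\R^{m-1}$ for the first $m-1$ coordinates of $y\in\R^{n-m}$, and $L'$ for the first $m-1$ rows of $L$. Given $\varepsilon\in\R$, consider the perturbation of \eqref{eq:model} defined by
\begin{equation}\label{eq:perturbed}
P^\varepsilon_L(x,y)=x-Ly-\varepsilon\,(y'\cdot L'y)\,e_m.
\end{equation}

\begin{theorem}\label{thm:main}
Let $m\ge1$, $n\ge2m$, $\varepsilon\ne0$, and $p=m(n-m)$. The family \eqref{eq:perturbed} is transversal. For every $2m\le s\le n$ there exists a compact set $E\subset\R^n$ with $\dimh(E)=s$ and
\begin{equation}\label{eq:sharp}
\dimh(\{L\ :\ \Int P^\varepsilon_L(E)=\varnothing\})=p+2m-s.
\end{equation}
If $s=2m$, then $E$ can be chosen so that $\HH^{2m}(E)>0$ and $P^\varepsilon_L(E)$ is nowhere dense for every $L$.
\end{theorem}

Thus neither the threshold $2m$ nor the estimate \eqref{eq:PS} can be improved, for any $m$, $n$ and $s$ as above.

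\begin{remark}
Theorem \ref{thm:main} does not determine the threshold for $\varepsilon=0$. It shows that no improvement for orthogonal projections can survive small real-analytic perturbations. The two cases do behave differently. If $n=2m\ge4$ and $\varepsilon\ne0$, then there is a null set containing a fibre of each map $P^\varepsilon_L$, see Remark \ref{rem:curved}. For $\varepsilon=0$ there is no such set, by a theorem of Bourgain \cite{Bo91a}.
\end{remark}

\subsection{Linear families and Besicovitch sets}
One might suspect that curvature of the fibres is to blame. Our second result shows that the same thing happens for linear maps, that is, for restricted families of orthogonal projections. Let $\so(m)$ be the space of skew-symmetric $m\times m$ matrices, and let $k\ge1$. For $\lambda=(t_j,A_j)_{j=1}^k\in(\R\times\so(m))^k$ define $\Pi_\lambda:\R^{m(k+1)}\to\R^m$ by
\begin{equation}\label{eq:linear}
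\Pi_\lambda(x,y^1,\dots,y^k)=x-\sum_{j=1}^k(t_jI+A_j)y^j.
\end{equation}

\begin{theorem}\label{thm:main2}
Let $m,k\ge1$ and $p=k(1+m(m-1)/2)$. The family \eqref{eq:linear} is transversal. For every $2m\le s\le 2m+k-1$ there exists a compact set $E\subset\R^{m(k+1)}$ with $\dimh(E)=s$ and
\begin{equation}\label{eq:sharp2}
\dimh(\{\lambda\ :\ \Int\Pi_\lambda(E)=\varnothing\})=p+2m-s.
\end{equation}
If $s=2m$, then $E$ can be chosen so that $\HH^{2m}(E)>0$ and $\Pi_\lambda(E)$ is nowhere dense for every $\lambda$.
\end{theorem}

In particular, for $k=1$ we get a compact set of positive Lebesgue measure in $\R^{2m}$ whose images are all nowhere dense.

By a \emph{transversal family of $d$-planes} in $\R^n$ we mean the kernels of a transversal family of surjective linear maps $\R^n\to\R^{n-d}$. A \emph{Besicovitch set} for the family is a set containing a translate of each of its planes. For the family of all $d$-planes, Falconer \cite{Fa80} proved that Besicovitch sets cannot be null if $d>n/2$, and Bourgain \cite{Bo91a} extended this to all $d\ge2$ with $2^{d-1}+d\ge n$. It turns out that Falconer's range is exactly what transversality gives.

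\begin{cor}\label{cor:besicovitch}
Let $1\le d<n$. There exists a transversal family of $d$-planes in $\R^n$ with a Besicovitch set of measure zero if and only if $d\le n/2$.
\end{cor}

\begin{remark}
The general constructions of Sawyer \cite{Sa} and Wisewell \cite{Wi04} translate $m$-parameter families of surfaces of codimension $m$ into a null set. Applied to the lines over the real numbers, complex numbers, quaternions and octonions, they show that the threshold $2m$ is sharp for $m\in\{1,2,4,8\}$. They cannot be applied in this way for other $m$. Indeed, differentiating a transversal $m$-parameter family of linear maps $\R^{2m}\to\R^m$ produces a bilinear product on $\R^m$ without zero divisors, and this forces $m\in\{1,2,4,8\}$ \cite{BM,Ke}.
\end{remark}

\subsection{Integrability below the threshold}
We call a compactly supported finite measure $\mu$ \emph{$s$-Frostman} if $\mu(B(X,r))\le r^s$ for all $X$ and $r>0$. If $m<s<2m$, then Theorem \ref{thm:PS} and the Sobolev embedding give $\Pi_\lambda\mu\in L^q(\R^m)$ for a.e. $\lambda$ and all $1\le q<2m/(2m-s)$. We show that this exponent is optimal in the upper part of the range.

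\begin{theorem}\label{thm:main3}
Let $2m-1\le s<2m$, and let $\Pi_\lambda:\R^{2m}\to\R^m$ be the family \eqref{eq:linear} with $k=1$. There exists an $s$-Frostman measure $\mu$ such that
\begin{equation*}
\Pi_\lambda\mu\notin L^q(\R^m)\quad\text{for every $\lambda$ and every $q>\frac{2m}{2m-s}$}.
\end{equation*}
\end{theorem}

For orthogonal projections in the plane such examples are due to Orponen, and the endpoint was treated by Vergara; see \cite{Ve} for both results.

\begin{question}
Our proof of Theorem \ref{thm:main3} uses $s\ge2m-1$ in an essential way. Is the exponent $2m/(2m-s)$ sharp for transversal families also when $m<s<2m-1$?
\end{question}

\subsection{About the proofs}
The starting point is the idea behind Mattila's example. If a null set contains a fibre of each map, then after removing countably many copies of it we are left with a large set, and each image of this set misses a dense set of points. The difficulty is that transversality typically requires many more than $m$ parameters, so that there are too many fibres for a Besicovitch-type construction.

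We get around this by putting many fibres inside one hypersurface. For the linear family with $k=1$, the plane $x=(tI+A)y$ lies on the quadric
\begin{equation*}
x\cdot y=t|y|^2,
\end{equation*}
whatever $A\in\so(m)$ is. The skew-symmetric parameters supply $m-1$ of the $m$ directions needed for transversality, but they cost no volume. Only the parameter $t$ is left, and a planar Besicovitch set takes care of it. For the perturbed family the same role is played by the hypersurfaces $x_m=\varepsilon x'\cdot y'+a\cdot z+\text{const}$, where $z$ denotes the remaining coordinates of $y$. This is a version of the compression phenomenon for curved Kakeya sets, found by Bourgain \cite{Bo91b} and studied by Wisewell \cite{Wi05}.

In both cases the problem reduces to placing a family of lines inside a planar null set, which we do in Proposition \ref{prop:planar}. For $s>2m$ we use arithmetic Cantor sets of the kind going back to Kaufman and Mattila \cite{KM}. The observation that examples for null projections give examples for empty interior appears, for $m=1$, in \cite{Kak26}.

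Finally, to prove Theorem \ref{thm:main3} we scatter small pieces of the quadrics at random. Each piece is heavy for a whole hyperplane of parameters.

\section{Preliminaries}

\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on the dimensions, and we list any further dependence in a subscript. The notation $f\sim g$ means $f\lesssim g\lesssim f$. Lebesgue measure is denoted by $|\cdot|$, the standard basis of $\R^m$ by $e_1,\dots,e_m$, and the push-forward of $\mu$ under $\Pi_\lambda$ by $\Pi_\lambda\mu$. By convention $\R^0=\{0\}$.

We will use the product inequalities
\begin{equation}\label{eq:product}
\dimh(F)+\dimh(F')\le\dimh(F\times F')\le\overline{\dim}_{\mathrm{box}}(F)+\dimh(F')
\end{equation}
for non-empty Borel sets, the second one for bounded $F$, see \cite[Theorem 8.10]{Ma95}.

\subsection{Transversality}
The following is a special case of \cite[Theorem 7.3]{PS}, see also \cite[Chapter 18]{Ma15}.

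\begin{theorem}\label{thm:PS}
Let $\Pi_\lambda:\Omega\to\R^m$, $\lambda\in\R^p$, be a transversal family, and let $\mu$ be an $s$-Frostman measure on $\Omega$ with $s>m$. Then, for $0<\sigma<(s-m)/2$,
\begin{equation*}
\dimh(\{\lambda\ :\ \Pi_\lambda\mu\notin H^\sigma(\R^m)\})\le\max\{0,\ p+m+2\sigma-s\}.
\end{equation*}
\end{theorem}

Functions in $H^\sigma(\R^m)$ are continuous when $\sigma>m/2$. So \eqref{eq:PS} follows from Frostman's lemma by letting $\sigma\downarrow m/2$.

Both of our families are covered by one criterion.

\begin{lemma}\label{lem:criterion}
Let $F:\R^p\times\R^d\to\R^m$ be a polynomial map which is linear in the first variable. Suppose that for all $R\ge1$, all distinct $y,\tilde y\in B(0,R)$ and all $v\in\R^m$ there is $\lambda\in\R^p$ with
\begin{equation}\label{eq:criterion}
F(\lambda,y)-F(\lambda,\tilde y)=v\quad\text{and}\quad|\lambda|\lesssim_{F,R}\frac{|v|}{|y-\tilde y|}.
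\end{equation}
Then the family $(x,y)\mapsto x-F(\lambda,y)$ is transversal.
\end{lemma}

\begin{proof}
Fix a compact set $K\subset\R^p$ and distinct points $X=(x,y)$, $\tilde X=(\tilde x,\tilde y)$ in $B(0,R)$. The linear map $T=F(\cdot,y)-F(\cdot,\tilde y)$ has norm $\lesssim_{F,R}|y-\tilde y|$, and
\begin{equation*}
\Phi_\lambda(X,\tilde X)=\frac{x-\tilde x-T\lambda}{|X-\tilde X|}.
\end{equation*}
This gives \eqref{eq:T1}. If $\lambda\in K$ and $|\Phi_\lambda|\le1/2$, then $|x-\tilde x|\le|X-\tilde X|/2+|T\lambda|$, and so $|y-\tilde y|\gtrsim_{F,R,K}|X-\tilde X|$. By \eqref{eq:criterion}, all $m$ singular values of $T$ are $\gtrsim_{F,R}|y-\tilde y|$. Since $D_\lambda\Phi_\lambda=-T/|X-\tilde X|$, we obtain \eqref{eq:T2}.
\end{proof}

\subsection{Lines in a planar null set}
For $\theta=(\theta_2,\dots,\theta_k)\in\R^{k-1}$ we write $\hat\theta=(1,\theta_2,\dots,\theta_k)\in\R^k$.

\begin{prop}\label{prop:planar}
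Let $k\ge1$ and $0\le\gamma\le k-1$. There exist a non-empty compact set $\Theta\subset[0,1]^{k-1}$, a closed set $\Sigma\subset\R^k$, a function $c:\Sigma\to\R$, and a Borel set $N\subset\R^2$ such that
\begin{equation*}
\dimh(\Theta)=\gamma,\qquad\dimh(\Sigma)\ge k-\gamma,\qquad|N|=0,
\end{equation*}
and
\begin{equation}\label{eq:lines}
\big(v,\ c(a)+(a\cdot\hat\theta)\,v\big)\in N\quad\text{for all $a\in\Sigma$, $\theta\in\Theta$, $v\in\R$}.
\end{equation}
If $\gamma=0$, then one can take $\Theta=\{0\}$ and $\Sigma=\R^k$.
\end{prop}

\begin{proof}
Suppose first that $\gamma=0$. By Besicovitch's theorem \cite[Theorem 11.1]{Ma15}, there is a Borel null set $N\subset\R^2$ containing a full line in every direction. For $a\in\R^k$ we let $c(a)$ be the intercept of a line of slope $a_1$ contained in $N$.

Now let $\gamma>0$, so that $k\ge2$. Set $l_i=i!$, and for $0\le\beta\le1$ define
\begin{equation*}
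S_\beta=\N\setminus\bigcup_{i\ge1}(\beta l_i,\ l_i+i],\qquad K_\beta=\Big\{\sum_{j\in S_\beta}\omega_j2^{-j}\ :\ \omega_j\in\{0,1\}\Big\}.
\end{equation*}
Since $(l_{i-1}+i)/l_i\to0$, the set $S_\beta$ has lower density $\beta$. Hence, $\dimh(K_\beta)=\beta$, see \cite[Section 1.4]{BP}. Truncating binary expansions, we see that for each $i$ every $u\in K_\beta$ can be written as
\begin{equation}\label{eq:truncate}
u=u^*+u^{**},\qquad u^*\in2^{-\lfloor\beta l_i\rfloor}\Z\cap[0,1),\quad0\le u^{**}\le2^{-l_i-i}.
\end{equation}

Fix $\beta=\gamma/(k-1)$, and set
\begin{equation*}
\Theta=(K_\beta)^{k-1},\qquad\Sigma=K_1\times(K_{1-\beta})^{k-1},\qquad c\equiv0.
\end{equation*}
By \eqref{eq:product} we have $\dimh(\Theta)\ge\gamma$ and $\dimh(\Sigma)\ge1+(k-1)(1-\beta)=k-\gamma$. By \eqref{eq:truncate}, for each $i$ the set $\Theta$ is covered by at most $2^{\gamma l_i}$ cubes of sidelength $2^{-l_i}$. So $\dimh(\Theta)=\gamma$.

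Consider the compact set $Z=\{a\cdot\hat\theta:a\in\Sigma,\ \theta\in\Theta\}\subset[0,k]$. Fix $i$, and apply \eqref{eq:truncate} to each coordinate of $a\in\Sigma$ and $\theta\in\Theta$. Since $\lfloor\beta l_i\rfloor+\lfloor(1-\beta)l_i\rfloor\le l_i$, we have
\begin{equation*}
a_1^*+\sum_{j=2}^ka_j^*\theta_j^*\in2^{-l_i}\Z,
\end{equation*}
and this number differs from $a\cdot\hat\theta$ by at most $2k\cdot2^{-l_i-i}$. It follows that $|Z|\lesssim2^{-i}$ for every $i$, and so $|Z|=0$. By Fubini's theorem, the $\sigma$-compact set
\begin{equation*}
N=\{(v,\tau v)\ :\ v\in\R,\ \tau\in Z\}
\end{equation*}
is null. It satisfies \eqref{eq:lines} by the definition of $Z$.
\end{proof}

\section{Perturbed projections}
In this section we prove Theorem \ref{thm:main}. Set $k=n-2m+1$. We write
\begin{equation*}
x=(x',x_m)\in\R^{m-1}\times\R,\qquad y=(y',z)\in\R^{m-1}\times\R^k,
\end{equation*}
and we denote the last row of $L$ by $(b,a)\in\R^{m-1}\times\R^k$. In this notation
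\begin{equation}\label{eq:coordinates}
P^\varepsilon_L(x,y)=\big(x'-L'y,\ \ x_m-b\cdot y'-a\cdot z-\varepsilon\,y'\cdot L'y\big).
\end{equation}

\begin{lemma}\label{lem:trans1}
The family \eqref{eq:perturbed} is transversal.
\end{lemma}

\begin{proof}
We check \eqref{eq:criterion} for $F(L,y)=Ly+\varepsilon(y'\cdot L'y)e_m$. Let $y,\tilde y\in B(0,R)$ be distinct, let $h=y-\tilde y$, and let $v=(v',v_m)\in\R^m$. Take $L'=v'h^T/|h|^2$, so that $L'h=v'$ and $\|L'\|\le|v|/|h|$. The number
\begin{equation*}
\kappa\coloneqq y'\cdot L'y-\tilde y'\cdot L'\tilde y=h'\cdot L'y+\tilde y'\cdot L'h
\end{equation*}
satisfies $|\kappa|\le2R|v|$. Let the last row of $L$ be $(v_m-\varepsilon\kappa)h^T/|h|^2$. Then $F(L,y)-F(L,\tilde y)=v$ and $\|L\|\lesssim_{\varepsilon,R}|v|/|h|$.
\end{proof}

The key point is that each fibre satisfies an equation which does not involve $L'$.

\begin{lemma}\label{lem:fibre}
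If $P^\varepsilon_L(x,y)=w=(w',w_m)$, then
\begin{equation*}
x_m-\varepsilon\,x'\cdot y'-(b-\varepsilon w')\cdot y'=w_m+a\cdot z.
\end{equation*}
\end{lemma}

\begin{proof}
The first component of \eqref{eq:coordinates} gives $L'y=x'-w'$. Substitute this into the second component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Theta,\Sigma,c,N$ be given by Proposition \ref{prop:planar} with $\gamma=s-2m\in[0,k-1]$. For $q=(q',q_m)\in\Q^m$ define
\begin{align*}
g_q(x,y')&=x_m-\varepsilon\,x'\cdot y'-q'\cdot y'-q_m,\\
N_q&=\{(x,y',v)\in\R^m\times\R^{m-1}\times\R\ :\ (v,g_q(x,y'))\in N\}.
\end{align*}
For fixed $x'$ and $y'$, the corresponding slice of $N_q$ is an isometric copy of $N$. Hence, $N_q$ is a null subset of $\R^{2m}$, and we may choose a compact set
\begin{equation*}
E_0\subset[1,2]^{2m}\setminus\bigcup_{q\in\Q^m}N_q\quad\text{with}\quad|E_0|>0.
\end{equation*}
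We set
\begin{equation*}
E=\{(x,y',v\hat\theta)\ :\ (x,y',v)\in E_0,\ \theta\in\Theta\}\subset\R^n.
\end{equation*}
The map $(x,y',v,\theta)\mapsto(x,y',v\hat\theta)$ is bi-Lipschitz on $[1,2]^{2m}\times[0,1]^{k-1}$. Thus, $E$ is compact, $\HH^{2m}(E)>0$, and by \eqref{eq:product} we have $\dimh(E)=2m+\gamma=s$.

Let $L$ be any matrix with $a\in\Sigma$. Since $\varepsilon\ne0$, the set
\begin{equation*}
D_L=\big\{\big(\varepsilon^{-1}(b-q'),\ c(a)+q_m\big)\ :\ q\in\Q^m\big\}
\end{equation*}
is dense in $\R^m$. We claim that it does not meet $P^\varepsilon_L(E)$. Indeed, suppose that $P^\varepsilon_L(x,y',v\hat\theta)=w$, where $(x,y',v)\in E_0$, $\theta\in\Theta$, and $w$ is the point of $D_L$ corresponding to $q$. Then $b-\varepsilon w'=q'$ and $w_m=c(a)+q_m$, and so Lemma \ref{lem:fibre} gives
\begin{equation*}
g_q(x,y')=c(a)+(a\cdot\hat\theta)\,v.
\end{equation*}
By \eqref{eq:lines} we get $(x,y',v)\in N_q$, which contradicts the choice of $E_0$.

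It follows that the compact set $P^\varepsilon_L(E)$ is nowhere dense whenever $a\in\Sigma$. If $s=2m$, then $\Sigma=\R^k$, so this holds for every $L$ and we are done. If $s>2m$, then the exceptional set in \eqref{eq:sharp} contains a copy of $\Sigma\times\R^{p-k}$, and by \eqref{eq:product} its dimension is at least
\begin{equation*}
(k-\gamma)+(p-k)=p+2m-s.
\end{equation*}
This number is positive, so the reverse inequality follows from Lemma \ref{lem:trans1} and \eqref{eq:PS}.
\end{proof}

\begin{remark}\label{rem:curved}
If $n=2m$, then $k=1$ and $\gamma=0$. By Lemma \ref{lem:fibre} and \eqref{eq:lines}, for every $L$ the null set $N_0\subset\R^{2m}$ contains the entire fibre of $P^\varepsilon_L$ over the point $(b/\varepsilon,c(a))$.
\end{remark}

\section{Linear families}
In this section we prove Theorem \ref{thm:main2} and Corollary \ref{cor:besicovitch}.

\begin{lemma}\label{lem:trans2}
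The family \eqref{eq:linear} is transversal.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:criterion}. By linearity, we may assume that $\tilde y=0$. Given a non-zero vector $(y^1,\dots,y^k)$, let $h=y^j$ be its longest block. For $v\in\R^m$ set
\begin{equation*}
t_j=\frac{v\cdot h}{|h|^2},\qquad A_j=\frac{vh^T-hv^T}{|h|^2},
\end{equation*}
and let all the other parameters be zero. Then $A_j\in\so(m)$, $(t_jI+A_j)h=v$, and $|\lambda|\lesssim|v|/|h|$.
\end{proof}

Let $1\le d\le m$, and identify $\R^d$ with $\R^d\times\{0\}\subset\R^m$. Given a Borel set $N\subset\R^2$, we define
\begin{equation*}
\mathcal B_d(N)=\Big\{(x,y)\in\R^m\times\R^d\ :\ y_1=0\ \text{ or }\ \Big(\frac{|y|^2}{y_1},\frac{x\cdot y}{y_1}\Big)\in N\Big\},
\end{equation*}
where $y_1=y\cdot e_1$.

\begin{lemma}\label{lem:lift}
If $|N|=0$, then $|\mathcal B_d(N)|=0$. If $N$ contains the line $\{(v,c+\tau v):v\in\R\}$, then for every $A\in\so(m)$ the set $\mathcal B_d(N)$ contains the $d$-plane
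\begin{equation*}
\{(ce_1+(\tau I+A)y,\ y)\ :\ y\in\R^d\}.
\end{equation*}
\end{lemma}

\begin{proof}
Suppose that $|N|=0$. Then the slice $N^v=\{u:(v,u)\in N\}$ is null for all $v$ outside a null set $V\subset\R$. On each ray from the origin in $\{y_1\ne0\}$, the function $|y|^2/y_1$ is a non-zero multiple of $|y|$. Using polar coordinates, we see that a.e. $y\in\R^d$ satisfies $y_1\ne0$ and $v\coloneqq|y|^2/y_1\notin V$. For such $y$, the corresponding slice of $\mathcal B_d(N)$ is the preimage of the null set $N^v$ under the non-zero linear functional $x\mapsto x\cdot y/y_1$. It is therefore null, and the first claim follows from Fubini's theorem.

If $x=ce_1+(\tau I+A)y$, then $x\cdot y=cy_1+\tau|y|^2$, because $Ay\cdot y=0$. Dividing by $y_1$, when $y_1\neq0$, gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\Theta,\Sigma,c,N$ be given by Proposition \ref{prop:planar} with $\gamma=s-2m$. By Lemma \ref{lem:lift}, there is a compact set
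\begin{equation*}
E_0\subset[1,2]^{2m}\setminus\bigcup_{q\in\Q^m}\big(\mathcal B_m(N)+(q,0)\big)\quad\text{with}\quad|E_0|>0.
\end{equation*}
We set
\begin{equation*}
E=\{(x,y,\theta_2y,\dots,\theta_ky)\ :\ (x,y)\in E_0,\ \theta\in\Theta\}\subset\R^{m(k+1)}.
\end{equation*}
This is a bi-Lipschitz image of $E_0\times\Theta$. Hence, $E$ is compact, $\HH^{2m}(E)>0$, and $\dimh(E)=s$.

Let $\lambda$ be any parameter with $t=(t_1,\dots,t_k)\in\Sigma$. For $(x,y)\in E_0$ and $\theta\in\Theta$ we have
\begin{equation*}
\Pi_\lambda(x,y,\theta_2y,\dots,\theta_ky)=x-\big((t\cdot\hat\theta)I+A\big)y,\qquad A=A_1+\sum_{j=2}^k\theta_jA_j\in\so(m).
\end{equation*}
If this point were equal to $c(t)e_1+q$ for some $q\in\Q^m$, then \eqref{eq:lines} and Lemma \ref{lem:lift} would give $(x-q,y)\in\mathcal B_m(N)$. This is impossible by the choice of $E_0$. Thus, $\Pi_\lambda(E)$ misses the dense set $c(t)e_1+\Q^m$, and being compact it is nowhere dense.

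If $s=2m$, this applies to every $\lambda$. If $s>2m$, it applies to all $\lambda$ in $\Sigma\times\so(m)^k$, a set of dimension at least $p-\gamma=p+2m-s>0$. Together with Lemma \ref{lem:trans2} and \eqref{eq:PS}, this gives \eqref{eq:sharp2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:besicovitch}]
Set $m=n-d$. Suppose that $d\le m$. Restrict the family \eqref{eq:linear} with $k=1$ to the subspace $\R^m\times\R^d$. The restricted maps are surjective, they form a transversal family, and their kernels are the planes $\{((tI+A)y,y):y\in\R^d\}$. If $N\subset\R^2$ is a Borel null set containing a line in every direction, then by Lemma \ref{lem:lift} the set $\mathcal B_d(N)$ is a null Besicovitch set for these planes.

Conversely, suppose that $\mathcal B\subset\R^n$ is a null Besicovitch set for the kernels of a transversal family of surjective linear maps $\Pi_\lambda:\R^n\to\R^m$. Choose a compact set $E\subset\R^n\setminus(\mathcal B+\Q^n)$ with $|E|>0$. For each $\lambda$ there is a point $X_\lambda$ with $X_\lambda+\ker\Pi_\lambda\subset\mathcal B$, and then $\Pi_\lambda(E)$ misses the dense set $\Pi_\lambda(X_\lambda+\Q^n)$. So every parameter is exceptional. By \eqref{eq:PS} this forces $n=\dimh(E)\le2m$, that is, $d\le n/2$.
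\end{proof}

\section{Integrability}
In this section we prove Theorem \ref{thm:main3}. Fix $2m-1\le s<2m$. We write $\lambda=(t,A)$ and $\Pi_\lambda(x,y)=x-(tI+A)y$. For $R\in\N$ let
\begin{equation*}
\Lambda_R=\{(t,A)\ :\ |t|\le R,\ \|A\|\le R\}.
\end{equation*}
The theorem will follow from a construction at a single scale.

\begin{prop}\label{prop:single}
Let $R\in\N$, and let $\delta\in2^{-\N}$ be small enough depending on $R$, $m$ and $s$. There exists an $s$-Frostman measure $\nu$ supported in $[-1,2]^{2m}$ such that for every $\lambda\in\Lambda_R$ there is a closed ball $D\subset\R^m$ of radius $\delta$ with
\begin{equation}\label{eq:heavy}
\Pi_\lambda\nu(D)\gtrsim_R\frac{\delta^{s/2}}{\log(1/\delta)}.
\end{equation}
\end{prop}

\subsection{Pieces of quadrics}
Set $\ell=\delta^{1-s/(2m)}$, so that $\delta<\ell<1$ and $\ell^{2m}=\delta^{2m-s}$. Let $\cT=(\delta/\ell)\Z\cap[-R-1,R+1]$. For $\tau\in\cT$ define
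\begin{equation*}
H_\tau=\big\{(x,y)\ :\ y\in[\ell,2\ell]^m,\ |x|\le5R\sqrt m\,\ell,\ \big|x\cdot y-\tau|y|^2\big|\le6m\ell\delta\big\}.
\end{equation*}
If $\delta$ is small enough, then $H_\tau\subset[-1,1]^{2m}$. For fixed $y$, the slice of $H_\tau$ lies in a slab of width $\lesssim\delta$. Hence, there is a dimensional constant $C_0$ such that for every cube $Q\subset\R^{2m}$ of sidelength $r$
\begin{equation}\label{eq:slab}
|H_\tau\cap Q|\le C_0\,\delta r^{2m-1}.
\end{equation}
In particular, $|H_\tau|\lesssim_R\delta\ell^{2m-1}$. Since $\#\cT\lesssim_R\ell/\delta$, we get
\begin{equation}\label{eq:total}
\sum_{\tau\in\cT}|H_\tau|\lesssim_R\ell^{2m}=\delta^{2m-s}.
\end{equation}

\begin{lemma}\label{lem:piece}
For every $\lambda\in\Lambda_R$ there is $\tau\in\cT$ such that
\begin{equation*}
|\{X\in H_\tau\ :\ |\Pi_\lambda(X)|\le\delta\}|\gtrsim\delta^{2m-s/2}.
\end{equation*}
\end{lemma}

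\begin{proof}
Choose $\tau\in\cT$ with $|t-\tau|\le\delta/\ell$. The set
\begin{equation*}
S=\{(x,y)\ :\ y\in[\ell,2\ell]^m,\ |\Pi_\lambda(x,y)|\le\delta\}
\end{equation*}
has measure $\sim\ell^m\delta^m=\delta^{2m-s/2}$, so it suffices to show that $S\subset H_\tau$. If $(x,y)\in S$, then $|y|\le2\sqrt m\,\ell$, and so $|x|\le\delta+2R|y|\le5R\sqrt m\,\ell$. Moreover, since $Ay\cdot y=0$,
\begin{equation*}
\big|x\cdot y-\tau|y|^2\big|=\big|\Pi_\lambda(x,y)\cdot y+(t-\tau)|y|^2\big|\le2\sqrt m\,\ell\delta+4m\ell\delta\le6m\ell\delta.\qedhere
\end{equation*}
\end{proof}

\subsection{Random translates}

\begin{lemma}\label{lem:random}
There exist points $X_\tau\in[0,1]^{2m}$, $\tau\in\cT$, such that the set $W=\bigcup_{\tau\in\cT}(H_\tau+X_\tau)$ satisfies
\begin{equation}\label{eq:frostman}
|W\cap B(X,r)|\lesssim_R\log(1/\delta)\,\delta^{2m-s}r^s\quad\text{for all $X\in\R^{2m}$, $r>0$}.
\end{equation}
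\end{lemma}

\begin{proof}
Choose the points $X_\tau$ independently and uniformly in $[0,1]^{2m}$. Let $Q\subset[-1,2]^{2m}$ be a dyadic cube of sidelength $r\in[\delta,1]$, and set
\begin{equation*}
\xi_\tau=|(H_\tau+X_\tau)\cap Q|,\qquad h=C_0\,\delta r^{2m-1},\qquad M=\sum_{\tau\in\cT}\mathbb E\,\xi_\tau.
\end{equation*}
By \eqref{eq:slab} we have $0\le\xi_\tau\le h$. Fubini's theorem gives $\mathbb E\,\xi_\tau\le|H_\tau||Q|$, and so $M\lesssim_R\delta^{2m-s}r^{2m}$ by \eqref{eq:total}. Using independence and the inequality $e^u\le1+2u$ for $0\le u\le1$, we get $\mathbb E\exp(\sum_\tau\xi_\tau/h)\le\exp(2M/h)$. Thus, by Markov's inequality,
\begin{equation*}
\mathbb P\Big(\sum_{\tau\in\cT}\xi_\tau>2M+(2m+1)h\log(1/\delta)\Big)\le\delta^{2m+1}.
\end{equation*}
There are $\lesssim\delta^{-2m}$ cubes $Q$ as above. So, for $\delta$ small enough, we can fix the points $X_\tau$ in such a way that all these cubes satisfy
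\begin{equation*}
|W\cap Q|\lesssim_R\delta^{2m-s}r^{2m}+\log(1/\delta)\,\delta r^{2m-1}.
\end{equation*}
We have $r^{2m}\le r^s$. Since $s\ge2m-1$ and $r\ge\delta$, we also have
\begin{equation*}
\delta r^{2m-1}=\delta^{2m-s}r^s\,(\delta/r)^{s-2m+1}\le\delta^{2m-s}r^s.
\end{equation*}
As $W\subset[-1,2]^{2m}$, this proves \eqref{eq:frostman} for $\delta\le r\le1$. For $r<\delta$ we use $|B(X,r)|\sim r^{2m}\le\delta^{2m-s}r^s$, and for $r>1$ we use \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Let $\nu$ be the Lebesgue measure on $W$, multiplied by $c_R\,\delta^{s-2m}/\log(1/\delta)$. By \eqref{eq:frostman}, it is $s$-Frostman if $c_R>0$ is small enough. Given $\lambda\in\Lambda_R$, take $\tau$ from Lemma \ref{lem:piece}, and let $D$ be the closed ball of radius $\delta$ centred at $\Pi_\lambda(X_\tau)$. Since $\Pi_\lambda$ is linear, $|W\cap\Pi_\lambda^{-1}(D)|\gtrsim\delta^{2m-s/2}$. This gives \eqref{eq:heavy}.
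\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main3}}
For each $R\in\N$ choose $i_R\ge2$ so that Proposition \ref{prop:single} applies with $\delta=2^{-i}$ for all $i\ge i_R$, and denote the resulting measures by $\nu_{R,i}$. The measure
\begin{equation*}
\mu=\sum_{R\ge1}\sum_{i\ge i_R}2^{-R}\,i^{-2}\,\nu_{R,i}
\end{equation*}
is $s$-Frostman, because the weights sum to less than $1$.

Fix any $\lambda$, and choose $R$ with $\lambda\in\Lambda_R$. Suppose that $\Pi_\lambda\mu\in L^q(\R^m)$ for some $1<q\le\infty$. By \eqref{eq:heavy} and H\"older's inequality, for every $i\ge i_R$ there is a ball $D_i$ of radius $2^{-i}$ such that
\begin{equation*}
i^{-3}\,2^{-is/2}\lesssim_R\Pi_\lambda\mu(D_i)\lesssim\|\Pi_\lambda\mu\|_{L^q}\,2^{-im(1-1/q)}.
\end{equation*}
Letting $i\to\infty$ we get $m(1-1/q)\le s/2$, which is equivalent to $q\le2m/(2m-s)$. This finishes the proof.

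\end{document}
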